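\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbc}[1]{{D}^b(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Exceptional collections on Enriques surfaces]{EXCEPTIONAL COLLECTIONS AND SERRE FUNCTORS ON ENRIQUES SURFACES}
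\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the morphisms between the members of an arbitrary exceptional pair of complexes on a complex Enriques surface. They either vanish or span two lines in consecutive degrees, and the second case occurs precisely on the surfaces containing a smooth rational curve. In particular, every exceptional collection on a general Enriques surface is completely orthogonal. We also prove that the powers of the Serre functor of any admissible subcategory on any Enriques surface grow at most linearly. Both results come from a refinement of Mukai's lemma which distinguishes a sheaf from its twist by the canonical bundle.
\end{abstract}
\maketitle

{\small \tableofcontents }

\section*{Introduction}

Exceptional collections, and more generally semiorthogonal decompositions, are the basic means of breaking the derived category of a variety into simpler pieces. Producing some of them on a given variety is often easy, while describing all of them is rarely possible. Gorodentsev and Rudakov \cite{GR} studied exceptional collections on the projective plane, and Kuleshov and Orlov \cite{KuO} described them on all del Pezzo surfaces. The starting point there is that exceptional objects are shifts of sheaves and that the morphisms within an exceptional pair are concentrated in one degree. Ishii, Okawa and Uehara \cite{IOU} treated the second Hirzebruch surface, and Pirozhkov \cite{Pi} classified the admissible subcategories on the plane. Krah's phantom on a rational surface \cite{Kr} shows that admissible subcategories on other surfaces can be much more complicated.

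Among the minimal surfaces of Kodaira dimension zero, only Enriques surfaces have non-trivial semiorthogonal decompositions \cite{KaO}. Every line bundle on an Enriques surface is exceptional. Exceptional bundles were studied by Kim \cite{Kim} and by Zube \cite{Zu}, who constructed ten mutually orthogonal line bundles on a general surface. Collections of ten line bundles, their orthogonal complements and the Serre functors of these complements play a central role in the work of Ingalls and Kuznetsov on quartic double solids \cite{IK} and in the refined derived Torelli theorem of Li, Nuer, Stellari and Zhao \cite{LNSZ,LSZ}. Rigid objects on generic Enriques surfaces were considered by Macr\`i, Mehrotra and Stellari \cite{MMS}.

These works leave open the problem of deciding what an arbitrary exceptional collection on an Enriques surface looks like. Since the Euler form is symmetric, an exceptional pair $(E,F)$ satisfies $\chi(E,F)=0$. However, exceptional objects need not be shifts of sheaves, and the vanishing of $\chi(E,F)$ gives no bound on the individual groups $\Hom^i(E,F)$. To our knowledge no such bound was known, even for a general surface. We find all the possibilities.

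\begin{thm*}[Theorem \ref{t:pairs}]
Let $(E,F)$ be an exceptional pair in the derived category of an Enriques surface $X$. Then either $\Hom^\bullet(E,F)=0$ or
$$\Hom^\bullet(E,F)\simeq \bbC[-q]\oplus\bbC[-q-1]$$
for some integer $q$. Pairs of the second kind exist if and only if $X$ contains a smooth rational curve.
\end{thm*}

Thus on an Enriques surface without smooth rational curves \emph{every exceptional collection is completely orthogonal}. On any Enriques surface, an exceptional collection splits into mutually orthogonal blocks inside which all pairs are of the second kind (Corollary \ref{c:blocks}).

Our second result concerns all admissible subcategories. A standard measure of the complexity of such a category is the growth of the powers of its Serre functor \cite{DHKK,EL}. The growth is exponential already for $\langle\cO,\cO(1)\rangle\subset\dbc{\bbP^2}$. This never happens on an Enriques surface.

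\begin{thm*}[Theorem \ref{t:growth}]
Let $X$ be an Enriques surface and $\cB\subseteq\dbc{X}$ an admissible subcategory with Serre functor $S_\cB$. For any objects $G$ of $\cB$ and $T$ of $\dbc{X}$ there is a constant $C$ such that
$$\sum_i\dim\Hom^i(S_\cB^m G,T)\le C(1+|m|)\quad\text{for every } m\in\bbZ\,.$$
In particular, the categorical entropy of $S_\cB$ is zero.
\end{thm*}

The linear bound is optimal (Example \ref{e:sharp}). We do not obtain a classification of all admissible subcategories, and we do not decide whether an Enriques surface can contain a phantom. Remark \ref{r:phantoms} records what our results say about that question.

The paper has two sections. In the first one we prove the inequality behind both theorems. Mukai's lemma \cite{Mu} (see also \cite{HMS}) compares the self-extensions of a sheaf on a K3 surface with those of the quotients of a suitable filtration. We observe that on an Enriques surface this inequality is the sum of two finer ones. They are governed by an integer vector which counts how many more times an exceptional stable sheaf $M$ occurs in the filtration than $M\otimes\omega_X$. For complexes this has the following consequence, in which the right hand side is invariant under autoequivalences.

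\begin{thm*}[Theorem \ref{t:ineq}]
For objects $E$, $F$ of $\dbc X$, let $\gamma(E,F)$ be the dimension of the subspace of $\Hom^\bullet(E,F)$ acting as zero on cohomology sheaves. Then
\begin{multline*}
\hom^\bullet(E,F)+\hom^\bullet(F,E)-2\gamma(E,F)-2\gamma(F,E)\\
\le 2\sqrt{\hom^\bullet(E,E)\,\hom^\bullet(F,F)}\,.
\end{multline*}
\end{thm*}

In the second section we look for pairs of objects with $\gamma(E,F)=0$. Inside an admissible subcategory they are provided by projections of skyscraper sheaves, objects which are also central in \cite{Pi}. For an exceptional pair they are found among its mutations.

\medskip

Throughout, $X$ is a complex Enriques surface with a fixed very ample line bundle $L$, and $\omega$ is its canonical bundle, so that $\omega\not\simeq\cO_X$ and $\omega^2\simeq\cO_X$. We call $X$ \emph{nodal} if it contains a smooth rational curve and \emph{unnodal} otherwise. A general Enriques surface is unnodal; see \cite{BHPV} for the basic facts on these surfaces. Sheaves are coherent and $\dbc X$ is their bounded derived category. We abbreviate $E\otimes\omega$ to $E\omega$, we write $\Hom^\bullet(E,F)=\bigoplus_i\Hom(E,F[i])[-i]$, and we use $\hom$, $\ext^i$ and $\hom^\bullet$ for the (total) dimensions of $\Hom$, $\Ext^i$ and $\Hom^\bullet$. An object $E$ is exceptional if $\Hom^\bullet(E,E)=\bbC$. A sequence of exceptional objects $(E_1,\dots,E_n)$ is an exceptional collection if $\Hom^\bullet(E_j,E_i)=0$ for $j>i$.

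\section{A refinement of Mukai's lemma}

\subsection{Preliminary results}

The Riemann--Roch formula on $X$ is
\begin{equation}\label{e:RR}
\chi(A,B)=\rk A\,\rk B+\rk A\,\ch_2(B)+\rk B\,\ch_2(A)-c_1(A)\cdot c_1(B)\,.
\end{equation}
Hence $\chi(A,B)=\chi(B,A)=\chi(A,B\omega)$. The lattice $\Num(X)\simeq U\oplus E_8(-1)$ is even, so that $\ch_2$ is an integer and
\begin{equation}\label{e:parity}
\chi(A,A)\equiv\rk A \pmod 2\,.
\end{equation}
Serre duality gives $\ext^i(A,B)=\ext^{2-i}(B,A\omega)$.

\begin{defn}
For sheaves $A$ and $B$ on $X$ we set
$$\varphi(A,B)=\hom(A,B)+\hom(B,A)-\chi(A,B)\,.$$
\end{defn}

By Serre duality,
\begin{equation}\label{e:phiomega}
\varphi(A,B\omega)=\ext^2(A,B)+\ext^2(B,A)-\chi(A,B)\,,
\end{equation}
and therefore
\begin{equation}\label{e:sum}
\varphi(A,B)+\varphi(A,B\omega)=\ext^1(A,B)+\ext^1(B,A)\,.
\end{equation}
Mukai's lemma is a superadditivity property of the right hand side of \eqref{e:sum}. Each summand on the left has the same property.

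\begin{lem}\label{l:super}
Let $0\to A'\to A\to A''\to0$ and $0\to B'\to B\to B''\to0$ be exact sequences of sheaves such that
$$\Hom(A',B''\oplus B''\omega)=\Hom(B',A''\oplus A''\omega)=0\,.$$
Then $\varphi(A,B)\ge\varphi(A',B')+\varphi(A'',B'')$.
\end{lem}
\begin{proof}
Every morphism $A\to B$ sends $A'$ into $B'$. A pair of morphisms $A'\to B'$, $A''\to B''$ comes from a morphism $A\to B$ if and only if it is compatible with the two extension classes. We thus have an exact sequence
\begin{multline*}
0\to\Hom(A'',B')\to\Hom(A,B)\\ \to\Hom(A',B')\oplus\Hom(A'',B'')\to\Ext^1(A'',B')\,.
\end{multline*}
Since $\ext^2(A'',B')=\hom(B',A''\omega)=0$, it gives
$$\hom(A,B)\ge\hom(A',B')+\hom(A'',B'')+\chi(A'',B')\,.$$
Add to this the inequality obtained by exchanging $A$ and $B$, and subtract the identity
$$\chi(A,B)=\chi(A',B')+\chi(A'',B'')+\chi(A'',B')+\chi(B'',A')\,,$$
which holds because $\chi$ is symmetric.
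\end{proof}

\subsection{Stable sheaves}

Stability means Gieseker stability with respect to $L$, for pure sheaves of any dimension. It is preserved by twisting with $\omega$.

\begin{lem}\label{l:kinds}
A stable sheaf $M$ satisfies exactly one of the following conditions:
\begin{enumerate}
\item $\chi(M,M)\le 0$.
\item $M$ is exceptional. In this case $M\not\simeq M\omega$.
\item $M\simeq M\omega$ and $\Hom^\bullet(M,M)\simeq\bbC\oplus\bbC[-2]$.
\end{enumerate}
\end{lem}
\begin{proof}
One has $\chi(M,M)=1-\ext^1(M,M)+\hom(M,M\omega)$, and the last term is $1$ if $M\simeq M\omega$ and $0$ otherwise. Assume that $\chi(M,M)>0$. If $M\not\simeq M\omega$ we are in case (2). If $M\simeq M\omega$, comparison of determinants shows that $\rk M$ is even. Then $\chi(M,M)=2$ by \eqref{e:parity}, and we are in case (3).
\end{proof}

The next lemma is essentially known; compare \cite{Kim} and \cite{MMS}. We include a proof, which follows Nikulin's description of nodal classes \cite{Ni}.

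\begin{lem}\label{l:nodal}
If some stable sheaf satisfies condition (3) of Lemma \ref{l:kinds}, then $X$ is nodal.
\end{lem}
\begin{proof}
Let $\pi\colon Y\to X$ be the K3 cover and $\iota$ its involution. Since $M$ is simple, the isomorphism $M\omega\simeq M$ can be rescaled so that it makes $M$ a module over $\pi_\ast\cO_Y=\cO_X\oplus\omega$. Thus $M=\pi_\ast N$ for a sheaf $N$ on $Y$, and
$$\Hom^\bullet(M,M)\simeq\Hom^\bullet(N,N)\oplus\Hom^\bullet(\iota^\ast N,N)\,.$$
The first summand is non-zero in degrees $0$ and $2$. Hence $\chi(N,N)=2$ and $\chi(\iota^\ast N,N)=0$. Riemann--Roch for the rank zero class $[N]-[\iota^\ast N]$ shows that $c=c_1(N)$ satisfies
\begin{equation}\label{e:minus4}
(c-\iota^\ast c)^2=-4\,.
\end{equation}
Let $b=\pi_\ast c\in\Num(X)$. From $\pi^\ast b=c+\iota^\ast c$ and \eqref{e:minus4} we get
\begin{equation}\label{e:b2}
b^2=2c^2+2\equiv 2\pmod 4\,.
\end{equation}
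Replacing $c$ by $c+\pi^\ast x$ preserves \eqref{e:minus4}, and then \eqref{e:b2}, while it replaces $b$ by $b+2x$.

The lattice $\Num(X)$ is unimodular and is generated by primitive isotropic vectors. Since $b$ is not divisible by $2$, there is such a vector $f$ with $b\cdot f$ odd. After adding to $b$ an even multiple of a vector $y$ with $y\cdot f=1$, we may assume that $b\cdot f=1$. As $(b+2kf)^2=b^2+4k$, we may also assume that $b^2=-2$, and then $c^2=-2$. By Riemann--Roch on $Y$, either $c$ or $-c$ is effective. Hence $b$ or $-b$ is an effective class of negative square. It has an irreducible component of negative square, which is a smooth rational curve by adjunction.
\end{proof}

\subsection{Filtrations and the main estimate}

Given a stable sheaf $M$, by an \emph{$M$-sheaf} we mean an iterated extension of copies of $M$ and $M\omega$ (the zero sheaf is allowed).

In this subsection we fix a sheaf $W$ and denote by $\cU$ the class of direct summands of finite direct sums of copies of $W\oplus W\omega$.

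\begin{lem}\label{l:filtration}
There are stable sheaves $M_1,\dots,M_n$, not necessarily distinct, and for every $A$ in $\cU$ a filtration $0=A^{(0)}\subseteq\dots\subseteq A^{(n)}=A$ such that, for every $i$,
\begin{enumerate}
\item $A_i=A^{(i)}/A^{(i-1)}$ is an $M_i$-sheaf;
\item $\Hom(M_i\oplus M_i\omega,A/A^{(i)})=0$.
\end{enumerate}
These filtrations are compatible with direct sums and with twisting by $\omega$.
\end{lem}
\begin{proof}
We first treat a single non-zero sheaf $A$. Refine its torsion filtration by the Harder--Narasimhan filtrations of the pure quotients \cite[Thm.~1.3.4]{HL}, and let $A_{\max}$ be the first non-zero term. The semistable sheaves with the same reduced Hilbert polynomial as $A_{\max}$ form an abelian category of finite length. This category is preserved by $\omega$, its simple objects are the stable sheaves, and its objects have no non-zero morphism to $A/A_{\max}$.

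Let $M_1$ be a simple subobject of $A_{\max}$, and let $A^{(1)}$ be the largest subobject all of whose composition factors are $M_1$ or $M_1\omega$. By maximality, neither $M_1$ nor $M_1\omega$ maps non-trivially to $A_{\max}/A^{(1)}$, so that (2) holds for $i=1$. We repeat the construction with $A/A^{(1)}$. The process stops because $A$ is noetherian.

Apply this to $A=W\oplus W\omega$, and give the direct sums of copies of $A$ the sum filtration. Conditions (1) and (2) imply that the filtration is preserved by every endomorphism. It therefore induces filtrations with the same properties on all direct summands. The two conditions determine a filtration uniquely once the $M_i$ are given, and this proves the last assertion.
\end{proof}

Assume that $M_i$ is exceptional. Then
$$\ext^1(M_i,M_i\omega)=\ext^1(M_i,M_i)=0\,,$$
so that $A_i\simeq M_i^{\oplus a}\oplus(M_i\omega)^{\oplus a'}$ for some $a,a'\ge 0$. In this case we put $d_i(A)=a-a'$. If $M_i$ is not exceptional we put $d_i(A)=0$. We obtain a vector
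$$d(A)=(d_1(A),\dots,d_n(A))\in\bbZ^n\,,$$
with $d(A\oplus B)=d(A)+d(B)$ and $d(A\omega)=-d(A)$. We give $\bbZ^n$ the standard scalar product.

\begin{prop}\label{p:main}
Let $A$ and $B$ be sheaves in $\cU$.
\begin{enumerate}
\item One has $\varphi(A,B)\ge\langle d(A),d(B)\rangle$.
\item Equality holds if $\Ext^1(A,B)=\Ext^1(B,A)=0$.
\item If $X$ is unnodal and $\Ext^1(A,A)=0$, then for every object $T$ of $\dbc X$
$$\chi(A,T)\equiv\sum_i d_i(A)\,\chi(M_i,T)\pmod 2\,.$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) Repeated application of Lemma \ref{l:super} gives
\begin{equation}\label{e:layers}
\varphi(A,B)\ge\sum_i\varphi(A_i,B_i)\,.
\end{equation}
We check that $\varphi(A_i,B_i)\ge d_i(A)d_i(B)$ in each of the cases of Lemma \ref{l:kinds}.

If $\chi(M_i,M_i)\le0$, then $\chi(A_i,B_i)\le0$ and
\begin{equation}\label{e:strict}
\varphi(A_i,B_i)\ge\hom(A_i,B_i)+\hom(B_i,A_i)\ge 0\,.
\end{equation}
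If $M_i$ is exceptional, let $(a,a')$ and $(b,b')$ be the multiplicities of $(M_i,M_i\omega)$ in $A_i$ and $B_i$. Then
$$\varphi(A_i,B_i)=2(ab+a'b')-(a+a')(b+b')=(a-a')(b-b')\,.$$
In the remaining case $A_i\simeq M_i^{\oplus a}$ and $B_i\simeq M_i^{\oplus b}$, whence $\varphi(A_i,B_i)=2ab-2ab=0$.

(2) By (1) we also have $\varphi(A,B\omega)\ge-\langle d(A),d(B)\rangle$. The sum of the two inequalities is an equality by \eqref{e:sum}, so both are equalities.

(3) By (2), $\varphi(A,A)=|d(A)|^2$. It follows from \eqref{e:layers} and \eqref{e:strict} that $A_i=0$ whenever $\chi(M_i,M_i)\le 0$. By Lemma \ref{l:nodal}, $M_i$ is then exceptional whenever $A_i\neq 0$. Hence the number of stable factors of $A_i$ has the same parity as $d_i(A)$ for every $i$.
\end{proof}

\subsection{Complexes and ghosts}

For an object $E$ of $\dbc X$ we denote by $\cH(E)$ the sheaf $\bigoplus_i\cH^i(E)$. Notice that
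\begin{equation}\label{e:mod2}
\chi(E,F)\equiv\chi(\cH(E),F)\equiv\chi(\cH(E),\cH(F))\pmod 2\,.
\end{equation}

\begin{defn}
A \emph{ghost} from $E$ to $F$ is a non-zero morphism $E\to F[q]$ which induces zero on all cohomology sheaves. We denote by $\gamma(E,F)$ the dimension of the subspace of $\Hom^\bullet(E,F)$ spanned by the ghosts.
\end{defn}

We shall use the standard spectral sequence
\begin{equation}\label{e:ss}
E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i(E),\cH^{i+q}(F))\implies\Hom^{p+q}(E,F)\,.
\end{equation}
Its edge map $\Hom^q(E,F)\to E_2^{0,q}$ is the action on cohomology sheaves. Since $X$ is a smooth surface, the only differentials are $d_2\colon E_2^{0,q}\to E_2^{2,q-1}$. If $k_p=\sum_q\dim E_\infty^{p,q}$, we thus have
\begin{equation}\label{e:k}
\begin{gathered}
\hom^\bullet(E,F)=k_0+k_1+k_2\,,\qquad \gamma(E,F)=k_1+k_2\,,\\
k_1=\ext^1(\cH(E),\cH(F))\,,\\
k_0-k_2=\hom(\cH(E),\cH(F))-\ext^2(\cH(E),\cH(F))\,.
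\end{gathered}
\end{equation}

\begin{thm}\label{t:ineq}
For any objects $E$ and $F$ of $\dbc X$ one has
\begin{multline*}
\hom^\bullet(E,F)+\hom^\bullet(F,E)-2\gamma(E,F)-2\gamma(F,E)\\
\le 2\sqrt{\hom^\bullet(E,E)\,\hom^\bullet(F,F)}\,.
\end{multline*}
\end{thm}
\begin{proof}
Put $A=\cH(E)$, $B=\cH(F)$ and $W=A\oplus B$. By \eqref{e:k},
$$\hom^\bullet(E,F)-2\gamma(E,F)=k_0-k_1-k_2=\chi(A,B)-2\ext^2(A,B)\,.$$
By \eqref{e:phiomega}, the left hand side of the statement is therefore $-2\varphi(A,B\omega)$. Proposition \ref{p:main} gives
$$-2\varphi(A,B\omega)\le2\langle d(A),d(B)\rangle\le2\,|d(A)|\,|d(B)|\,.$$
The same proposition, together with \eqref{e:k} for the pair $(E,E)$, gives
$$|d(A)|^2\le\varphi(A,A)=k_0+k_1-k_2\le\hom^\bullet(E,E)\,,$$
and similarly for $B$.
\end{proof}

\begin{rem}
There is no such bound on the projective plane. For $E=\cO$ and $F=\cO(m)$ with $m>0$, the left hand side equals $3m$.
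\end{rem}

In the absence of ghosts there is an exact formula in each degree.

\begin{prop}\label{p:graded}
Let $E$ and $F$ be objects whose cohomology sheaves lie in $\cU$, and assume that $\gamma(E,F)=\gamma(F,E)=0$. Put
$$c_q=\sum_i\langle d(\cH^i(E)),d(\cH^{i+q}(F))\rangle\,.$$
Then $\dim\Hom^q(E,F)+\dim\Hom^{1-q}(F,E)=c_q+c_{q-1}$ for every $q$.
\end{prop}
\begin{proof}
Let $a_q$, $b_q$ and $\chi_q$ be the sums over $i$ of the numbers
$$\hom(\cH^i(E),\cH^{i+q}(F))\,,\quad\hom(\cH^{i+q}(F),\cH^i(E))\,,\quad\chi(\cH^i(E),\cH^{i+q}(F))$$
respectively. By hypothesis, in the spectral sequences \eqref{e:ss} for $(E,F)$ and for $(F,E)$ the column $p=1$ vanishes and $d_2$ is surjective. Hence
\begin{align*}
\dim\Hom^q(E,F)&=a_q-(\chi_{q-1}-a_{q-1})\,,\\
\dim\Hom^{1-q}(F,E)&=b_{q-1}-(\chi_q-b_q)\,.
\end{align*}
By (2) of Proposition \ref{p:main} one has $a_q+b_q-\chi_q=c_q$ for every $q$, and the result follows by adding the two equations.
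\end{proof}

\begin{cor}\label{c:unit}
Let $E$ be an exceptional object whose cohomology sheaves lie in $\cU$. Then $\Ext^1(\cH(E),\cH(E))=0$. Moreover $d(\cH^i(E))$ is non-zero for exactly one $i$, and for that $i$ it has length one.
\end{cor}
\begin{proof}
The identity is not a ghost, so $\gamma(E,E)=0$ and the first assertion follows from \eqref{e:k}. Proposition \ref{p:graded} with $F=E$ says that $c_q+c_{q-1}$ is $1$ for $q=0,1$ and $0$ otherwise. Since $c_q=0$ for $q\ll0$, we get $c_0=1$, that is, $\sum_i|d(\cH^i(E))|^2=1$.
\end{proof}

\section{Semiorthogonal decompositions on Enriques surfaces}

\subsection{Growth of the Serre functor}

A full triangulated subcategory $\cB\subseteq\dbc X$ is \emph{admissible} if its inclusion has a left and a right adjoint. Such a subcategory has a Serre functor \cite{BK}, that is, an autoequivalence $S_\cB$ with functorial isomorphisms $\Hom(G,G')\simeq\Hom(G',S_\cB G)^\ast$.

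We write $r(G)=\rk\cH(G)$. If $\cH(G)$ is locally free near a closed point $x$, then \eqref{e:ss} for the pair $(G,\cO_x)$ is concentrated in the column $p=0$, so that
\begin{equation}\label{e:point}
\hom^\bullet(G,\cO_x)=r(G)\quad\text{and}\quad\gamma(G,\cO_x)=0\,.
\end{equation}
Since $\bbC$ is uncountable, for any countable family of objects there is a point $x$ at which all their cohomology sheaves are locally free.

\begin{prop}\label{p:rank}
Let $\cB\subseteq\dbc X$ be admissible and let $G$ be an object of $\cB$. There is a constant $C$ such that $r(S_\cB^mG)\le C(1+|m|)$ for every integer $m$.
\end{prop}
\begin{proof}
Write $G_m=S_\cB^mG$ and choose a point $x$ at which every $\cH(G_m)$ is locally free. Let $F\in\cB$ be the image of $\cO_x$ under the right adjoint to the inclusion. Composition with the counit $F\to\cO_x$ is an isomorphism
$$\Hom^\bullet(G_m,F)\simeq\Hom^\bullet(G_m,\cO_x)\,,$$
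which takes ghosts to ghosts. By \eqref{e:point},
$$\hom^\bullet(G_m,F)=r(G_m)\quad\text{and}\quad\gamma(G_m,F)=0\,.$$
Serre duality in $\cB$ gives
$$\gamma(F,G_m)\le\hom^\bullet(F,G_m)=\hom^\bullet(G_{m-1},F)=r(G_{m-1})\,.$$
Since $\hom^\bullet(G_m,G_m)=\hom^\bullet(G,G)$, Theorem \ref{t:ineq} for the pair $(G_m,F)$ now yields
$$r(G_m)-r(G_{m-1})\le2\sqrt{\hom^\bullet(G,G)\,\hom^\bullet(F,F)}\,.$$
The right hand side does not depend on $m$. This proves the statement for $m\ge0$.

The derived dual $E\mapsto E^\vee$ is an anti-equivalence of $\dbc X$ which preserves $r$. It takes $\cB$ to an admissible subcategory $\cB^\vee$, and $(S_\cB^{-m}G)^\vee\simeq S^m_{\cB^\vee}(G^\vee)$. The statement for negative exponents follows by applying the first part to $\cB^\vee$.
\end{proof}

To pass from ranks to morphisms into arbitrary objects we use two known facts.
\begin{itemize}
\item There is an autoequivalence $\Psi$ of $\dbc X$, the reflection functor, with exact triangles
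$$\Psi(E)\to H^\bullet(X,E)\otimes\cO_X\,\oplus\,H^\bullet(X,E\omega)\otimes\omega\to E$$
(see \cite{Zu,BM}; up to shift it is the descent of the spherical twist by the structure sheaf of the K3 cover). In particular $\Psi(\cO_x)$ has rank $2$.
\item The smallest thick subcategory of $\dbc X$ containing $\cO_X$, $L$ and $L^2$ is $\dbc X$ itself \cite[Thm.~4]{Or}.
\end{itemize}

\begin{thm}\label{t:growth}
Let $X$ be an Enriques surface and $\cB\subseteq\dbc{X}$ an admissible subcategory. For any objects $G$ of $\cB$ and $T$ of $\dbc{X}$ there is a constant $C$ such that
$$\hom^\bullet(S_\cB^m G,T)\le C(1+|m|)\quad\text{for every } m\in\bbZ\,.$$
In particular, the categorical entropy of $S_\cB$ is zero.
\end{thm}
\begin{proof}
Fix $G$ and write $G_m=S_\cB^mG$. The objects $T$ for which the estimate holds form a thick subcategory $\mathcal T$ of $\dbc X$.

For $j=0,1,2$ consider the autoequivalence $\Psi_j=\Psi(-)\otimes L^j$. Choose a point $x$ at which the cohomology sheaves of all the objects $\Psi_j^{-1}(G_m)$ are locally free, and put $V=\Psi(\cO_x)$. By \eqref{e:point},
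$$\hom^\bullet(G_m,V\otimes L^j)=r(\Psi_j^{-1}(G_m))\,.$$
Equivalences commute with Serre functors, so Proposition \ref{p:rank} for the subcategory $\Psi_j^{-1}(\cB)$ shows that $V\otimes L^j$ belongs to $\mathcal T$. Hence the derived tensor product $V\otimes T'$ belongs to $\mathcal T$ for every $T'$. As $V$ has non-zero rank, the trace makes any object $T$ a direct summand of $V\otimes V^\vee\otimes T$. Thus $\mathcal T=\dbc X$.

Finally, the entropy of $S_\cB$ is the exponential growth rate of $\hom^\bullet(G,S_\cB^mG)=\hom^\bullet(S_\cB^{-m}G,G)$ for a generator $G$ of $\cB$ \cite{DHKK}, and so it vanishes.
\end{proof}

\subsection{Exceptional pairs}

We recall from \cite{Bo} that the mutations of an exceptional pair $(E_0,E_1)$ form a sequence $(E_m)_{m\in\bbZ}$ with the following properties. Each $(E_m,E_{m+1})$ is an exceptional pair. The graded spaces $V_m=\Hom^\bullet(E_m,E_{m+1})$ satisfy $V_{m-1}\simeq V_m^\ast$. There are exact triangles
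\begin{equation}\label{e:mutation}
E_{m-1}\to V_m\otimes E_m\to E_{m+1}\to E_{m-1}[1]\,,
\end{equation}
in which the first arrow is the coevaluation and the second is the evaluation.

\begin{lem}\label{l:ghostfree}
There is an integer $m$ such that $\gamma(E_m,E_{m+1})=0$.
\end{lem}
\begin{proof}
Assume on the contrary that every $V_m$ contains a ghost. Then $v=\dim V_m$ is non-zero. It is even because $\chi(E_0,E_1)=\chi(E_1,E_0)=0$, and so $v\ge2$.

Let $H_m=\cH(E_m)$ and let $P_m$ be its Hilbert polynomial. We order polynomials by their values at large integers. Taking cohomology in \eqref{e:mutation} and forgetting degrees, we get a cyclic exact sequence
$$H_{m-1}\xrightarrow{\ \alpha\ }V_m\otimes H_m\xrightarrow{\ \beta\ }H_{m+1}\xrightarrow{\ \delta\ }H_{m-1}\xrightarrow{\ \alpha\ }\cdots$$
If $g\in V_m$ is a ghost, then $g\otimes H_m$ is contained in $\ker\beta=\operatorname{im}\alpha$, so that $P_m\le P_{m-1}$. If $g'\in V_{m-1}\simeq V_m^\ast$ is a ghost, the projection $V_m\otimes H_m\to H_m$ defined by $g'$ vanishes on $\operatorname{im}\alpha$. Then $H_m$ is a quotient of $\operatorname{im}\beta$, so that $P_m\le P_{m+1}$. These inequalities hold for every $m$, and therefore all the $P_m$ are equal to one polynomial $P>0$.

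If $Q\ge 0$ is the Hilbert polynomial of $\operatorname{im}\delta$, exactness gives $vP=2P-2Q$. Thus $v=2$ and $\delta=0$. Now $\beta$ induces a surjection
$$H_m\simeq(V_m/\bbC g)\otimes H_m\to H_{m+1}\,,$$
which is an isomorphism because both sheaves have Hilbert polynomial $P$. By \eqref{e:mod2} we obtain $0=\chi(E_{m+1},E_m)\equiv\chi(E_m,E_m)=1\pmod2$, a contradiction.
\end{proof}

\begin{thm}\label{t:pairs}
Let $(E,F)$ be an exceptional pair in the derived category of an Enriques surface $X$. Then either $\Hom^\bullet(E,F)=0$ or
$$\Hom^\bullet(E,F)\simeq \bbC[-q]\oplus\bbC[-q-1]$$
for some integer $q$. Pairs of the second kind exist if and only if $X$ is nodal.
\end{thm}
\begin{proof}
A mutation replaces $\Hom^\bullet(E,F)$ by its dual, and this preserves both alternatives. By Lemma \ref{l:ghostfree} we may then assume that $\gamma(E,F)=0$. We also have $\gamma(F,E)=0$, because $\Hom^\bullet(F,E)=0$.

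Take $W=\cH(E)\oplus\cH(F)$. By Corollary \ref{c:unit}, there are unique integers $i$ and $j$ such that the vectors $u=d(\cH^i(E))$ and $u'=d(\cH^j(F))$ are non-zero, and both have length one. Put $q=j-i$. By Proposition \ref{p:graded},
$$\dim\Hom^q(E,F)=\dim\Hom^{q+1}(E,F)=\langle u,u'\rangle\,,$$
and there are no morphisms in other degrees. Since $\langle u,u'\rangle\le1$, the first assertion is proved.

If $\Hom^\bullet(E,F)\neq0$, then $u=u'$, that is, $d(\cH(E))=d(\cH(F))$. The sheaves $\cH(E)$ and $\cH(F)$ have no first self-extensions by Corollary \ref{c:unit}. If $X$ were unnodal, (3) of Proposition \ref{p:main} and \eqref{e:mod2} would give $\chi(E,E)\equiv\chi(F,E)\pmod 2$, which is false. Hence $X$ is nodal.

Conversely, let $R\subset X$ be a smooth rational curve. Then $H^\bullet(X,\cO_X(-R))=0$, so that $(\cO_X,\cO_X(R))$ is an exceptional pair. The exact sequence
$$0\to\cO_X\to\cO_X(R)\to\cO_{\bbP^1}(-2)\to0$$
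shows that $\Hom^\bullet(\cO_X,\cO_X(R))\simeq\bbC\oplus\bbC[-1]$.
\end{proof}

\begin{ex}\label{e:sharp}
Let $\cB$ be the subcategory generated by $E_0=\cO_X$ and $E_1=\cO_X(R)$, with $R$ as above. By \eqref{e:mutation}, the numbers $a_m=\hom^\bullet(E_0,E_m)$ satisfy $a_{m+1}+a_{m-1}\ge2a_m$. Since $a_0=1$ and $a_1=2$, one has $a_m\ge m+1$ for $m\ge0$. The Serre functor of $\cB$ takes $E_{m+2}$ to a shift of $E_m$ \cite{Bo}, whence $\hom^\bullet(S_\cB^mE_0,E_0)\ge2m+1$. Thus the linear bound of Theorem \ref{t:growth} cannot be improved.
\end{ex}

\subsection{Application to exceptional collections}

Let us call two objects \emph{orthogonal} if there are no morphisms between them in any degree and in either direction.

\begin{cor}\label{c:unnodal}
An Enriques surface is unnodal if and only if any two distinct members of any exceptional collection on it are orthogonal. In that case, every admissible subcategory of the category generated by an exceptional collection is generated by a subcollection.
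\end{cor}
\begin{proof}
The first assertion is contained in Theorem \ref{t:pairs}. An orthogonal collection generates a product of copies of the derived category of a point, whose thick subcategories are the partial products.
\end{proof}

\begin{cor}\label{c:blocks}
An exceptional collection on any Enriques surface has a unique partition into blocks such that members of different blocks are orthogonal and any two members of the same block form a pair of the second kind in Theorem \ref{t:pairs}.
\end{cor}
\begin{proof}
We have to see that failure of orthogonality is a transitive relation. Otherwise there is an exceptional triple $(E,F,G)$ such that exactly one of the spaces
$$V_1=\Hom^\bullet(E,F)\,,\quad V_2=\Hom^\bullet(F,G)\,,\quad V_3=\Hom^\bullet(E,G)$$
vanishes. The other two have dimension $2$. Denote left and right mutations by $\mathbb L$ and $\mathbb R$. Up to shifts:
\begin{itemize}
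\item if $V_3=0$, the exceptional pair $(E,\mathbb L_FG)$ has morphism space $V_2\otimes V_1$;
\item if $V_2=0$, the exceptional pair $(\mathbb L_EF,G)$ has morphism space $V_1^\ast\otimes V_3$;
\item if $V_1=0$, the exceptional pair $(E,\mathbb R_GF)$ has morphism space $V_2^\ast\otimes V_3$.
\end{itemize}
In each case the dimension is $4$, which contradicts Theorem \ref{t:pairs}.
\end{proof}

\begin{rem}\label{r:phantoms}
A phantom is a non-zero admissible subcategory with trivial Grothendieck group and Hochschild homology. By \eqref{e:RR} the Euler form of $X$ has signature $(10,2)$, so an exceptional collection has at most ten members and its orthogonal complement is never a phantom. Corollary \ref{c:unnodal} shows that on an unnodal surface there are no phantoms inside a category generated by exceptional objects either, which is where the phantom of \cite{Kr} lies. By Theorem \ref{t:growth}, a phantom on any Enriques surface would have a Serre functor of at most linear growth. We do not know whether such a phantom exists.
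\end{rem}

\end{document}
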